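# Graphs with few $P_4$'s: from the Brownian cographon to Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a uniform labeled graph with $n$ vertices and at most $m$ induced $P_4$'s, under no other constraint. If $m=o(n)$, it converges to the Brownian cographon. Our main result covers all $m\ge n(\log n)^{400}$: up to complementation and negligible changes, the graph is then an Erdős–Rényi graph of explicit density. We also estimate the number of such graphs, and solve the lower tail problem for induced $P_4$'s in dense random graphs.

The proofs combine a tree decomposition, entropy estimates and a sharp inequality for graphons.

## 1. Introduction

### 1.1. Motivation

Cographs are the graphs with no induced $P_4$ (the path on four vertices). A large uniform cograph converges, in the sense of graphons, to the Brownian cographon $\mathbf W^{1/2}$ [3, 18]. Lenoir proved that five classical families of graphs with few $P_4$'s have the same limit [13]. He then obtained Brownian limits for many classes defined by their prime graphs [14].

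In these works, $P_4$'s are kept rare by a structural rule, which yields equations for generating series. This leaves the underlying question open. *What does a typical graph with few $P_4$'s look like when nothing else is imposed, and how many $P_4$'s does the Brownian limit tolerate?* Alon and Fox [1] showed, with polynomial bounds, that such a graph is close to a cograph. Their theorem does not say which cographs are typical.

The question is also a lower tail problem for random graphs. In the dense regime, such problems reduce to an optimization over graphons [5, 10]; see [20] for recent work on induced stars. For non-induced subgraphs, Kozma and Samotij [12] extended this reduction to sparse graphs, using the monotonicity of the event. The optimizers need not be constant, as the case of triangles shows [21, 6, 11]. For induced $P_4$'s there is no monotonicity, and every cograph is a possible ground state.

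### 1.2. Main results

Let $P_4(G)$ be the number of sets of four vertices inducing a $P_4$ in $G$. Let $\mathcal G_{n,m}$ be the set of graphs on $[n]=\{1,\dots,n\}$ with $P_4(G)\le m$, where $m=m(n)$, and let $\mathbf G^{(n)}$ be uniform in $\mathcal G_{n,m}$. Define $p=p(n,m)$ as the largest number in $[0,\frac12]$ such that
$$12\binom n4p^3(1-p)^3\le m .$$
The left-hand side is the mean number of induced $P_4$'s in the Erdős–Rényi graph $\mathbb G(n,p)$. Set $h(x)=-x\log x-(1-x)\log(1-x)$.

**Theorem 1.1.** *Assume that $m\ge n(\log n)^{400}$.*

*(a) We have $\log|\mathcal G_{n,m}|=\binom n2h(p)+o(n^2p)$.*

*(b) One can couple $\mathbf G^{(n)}$ with $\mathbb G(n,p)$ and a random set $Y\subset[n]$, with $\mathbb E|Y|=o(n)$, so that the following holds. Outside $Y$, the closer of $\mathbf G^{(n)}$ and its complement differs from $\mathbb G(n,p)$ on $o(n^2p)$ pairs in expectation.*

When $p\to0$, the error in (a) is smaller than the second term of $h(p)=p\log(1/p)+p+O(p^2)$. This precision is needed to find the limit. For instance, joins of two sparse random graphs on $n/2$ vertices have the same entropy at leading order, but a different graphon limit.

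**Theorem 1.2.** *The following convergences hold in distribution in the space of graphons.*

*(i) If $m=o(n)$, then $\mathbf G^{(n)}$ converges to $\mathbf W^{1/2}$.*

*(ii) If $m\ge n(\log n)^{400}$ and $p\to p_\infty\in[0,\frac12]$, then $\mathbf G^{(n)}$ converges to a constant graphon, equal to $p_\infty$ or to $1-p_\infty$ with probability $\frac12$ each.*

Thus Brownian universality ends at $m=n^{1+o(1)}$. For $m=\lfloor n^a\rfloor$, the limit is Brownian if $a<1$, and is the empty or the complete graphon if $1<a<4$.

The dense regime rests on an inequality of independent interest. For a graphon $W$, write $W_{ij}=W(x_i,x_j)$ and
$$t_{\rm ind}(W)=\int_{[0,1]^4}W_{12}W_{23}W_{34}(1-W_{13})(1-W_{14})(1-W_{24}).$$

**Theorem 1.3.** *Every graphon satisfies $t_{\rm ind}(W)\ge\left(\int W(1-W)\right)^3$.*

Equality holds for all constant graphons. As a consequence, constants are optimal throughout the lower tail. We write $\mathrm{KL}(a\|b)$ for the relative entropy between the Bernoulli laws of parameters $a$ and $b$.

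**Corollary 1.4.** *For fixed $0<p<q\le\frac12$,*
$$\mathbb P\Big(P_4(\mathbb G(n,q))\le12\tbinom n4p^3(1-p)^3\Big)=\exp\Big(-\tbinom n2\mathrm{KL}(p\|q)+o(n^2)\Big).$$

The case $q>\frac12$ follows by complementation.

We do not determine the limit when $m$ lies between order $n$ and $n(\log n)^{400}$, and we have not optimized the exponent $400$. We expect, but do not prove, that the Brownian limit fails as soon as $m\ge cn$ with $c>0$. Indeed, for even $k$ there are $k^{3k/2+o(k)}$ cubic graphs on $k$ vertices, each with at most $6k$ induced $P_4$'s. The five families of [13] have linearly many $P_4$'s, but cannot contain such pieces.

### 1.3. Proof strategy

The main case is $p\to0$. We first show that every graph of $\mathcal G_{n,m}$ is close, at every vertex, to a member of a small family of graphs. This uses a packing argument in the spirit of Haussler [9].

We then reveal the neighborhoods of a few random vertices, which makes the remaining edges almost independent. This idea comes from [16, 17] and was applied to lower tails in [12]. Here the bound on degrees replaces monotonicity. Finally, any three uncertain pairs forming a path can be set so as to create a $P_4$. Counting these paths bounds the entropy, and equality forces the Erdős–Rényi structure.

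The regime $m=o(n)$ is simpler. We treat it with a two-variable version of the generating series of [13].

### 1.4. Outline of the paper

- Section 2 presents the decomposition of a graph along its $P_4$'s.
- Section 3 studies graphs on four vertices and proves Theorem 1.3.
- Sections 4 and 5 contain the estimates for the regime $p\to0$.
- Section 6 enumerates decomposition trees.
- Section 7 gathers the material on graphons and concludes the proofs.

## 2. Decomposition along induced $P_4$'s

### 2.1. Notation

A graph $G$ on $[n]$ is identified with its set of edges. Thus $|G|$ is its number of edges, and $G_e\in\{0,1\}$ for each of the $N=\binom n2$ pairs $e$. We write $\Gamma(x)$ for the neighborhood of $x$ and $\triangle$ for symmetric difference. For numbers $(v_e)$ and a set $J$ of pairs, $v^J=\prod_{e\in J}v_e$. Shannon entropy is denoted by $\mathrm{Ent}$.

We use the standard bound $\mathrm{KL}(a\|b)\ge(\sqrt a-\sqrt b)^2$. We also use the Blakley–Roy inequality [4]: for a bounded symmetric measurable $f\ge0$ on $[0,1]^2$,
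$$\int f_{12}f_{23}f_{34}\ge\Big(\int f\Big)^3.\tag{1}$$

### 2.2. Decomposition trees

The *$P_4$-components* of a graph are the connected components of the hypergraph of its induced $P_4$'s. The graph is *$P_4$-connected* if it has only one. A *separation* of a $P_4$-connected graph is a partition $(H_1,H_2)$ into nonempty sets, such that every induced $P_4$ meeting both has its midpoints in $H_1$ and its endpoints in $H_2$.

**Theorem 2.1** (Jamison–Olariu [8], see also [2]). *A $P_4$-connected graph has at most one separation. A graph with at least two vertices satisfies exactly one of the following:*

1. *it is disconnected;*
2. *its complement is disconnected;*
3. *it is $P_4$-connected;*
4. *it has a unique proper $P_4$-component $H$, with a separation $(H_1,H_2)$, such that every vertex outside $H$ is adjacent to all of $H_1$ and none of $H_2$.*

Applying this recursively gives the *decomposition tree* of a graph. Cases 1 and 2 give *linear* nodes, with signs $\ominus$ and $\oplus$, whose children are the components of the graph or of its complement. Case 4 gives a *unary* node, decorated with $H$ and placed above the tree of the remaining vertices. Single vertices and case 3 give decorated leaves.

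Let $\mathcal T_{a,b}$ be the set of rooted non-plane trees with $a$ labeled leaves and $b$ labeled unary nodes, whose other nodes have at least two children and a sign different from that of their parent.

**Lemma 2.2.** *Given the decorations of its $a$ leaves and of its $b$ unary nodes, the decomposition tree of $\mathbf G^{(n)}$ is uniform in $\mathcal T_{a,b}$.*

*Proof.* Build a graph from any element of $\mathcal T_{a,b}$ with these decorations. The vertices below a node form a module, so an induced $P_4$ meets them in $0$, $1$ or $4$ vertices. No induced $P_4$ consists of three vertices of a unary decoration $H$ and one vertex below it, because this property depends only on $H$ and holds in the original graph. Hence all induced $P_4$'s lie inside decorations, and their number does not depend on the tree. By Theorem 2.1, the tree is the decomposition tree of the graph we built. ∎

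### 2.3. Traces

The *trace* of a vertex $x$ on a set $S$ is $\Gamma(x)\cap S$.

**Lemma 2.3.** *Let $S\neq\emptyset$ and $U$ be disjoint sets of vertices. Assume that no induced $P_4$ contained in $S\cup U$ has exactly one or two vertices in $U$. Then the vertices of $U$ have at most $2|S|$ distinct traces on $S$.*

*Proof.* Let $f(S)$ be the number of traces other than $\emptyset$ and $S$. We prove $f(S)\le2|S|-2$ by induction. The case $|S|=1$ is clear. Otherwise we apply Theorem 2.1 to $S$.

*Cases 1 and 2.* By complementation, assume that $S$ has connected components $S_1,\dots,S_k$ with $k\ge2$. If $u\in U$ has a nontrivial trace on $S_i$, there is an edge $xy$ of $S_i$ with $u$ adjacent to $x$ only. Then $u$ has no neighbor $z$ in another component, since $zuxy$ would be an induced $P_4$.

All other traces are unions of components, and any two of them are nested or disjoint. Otherwise take $u,u'\in U$ and $x,y,z$ in three components, with $x$ adjacent to both, $y$ to $u$ only and $z$ to $u'$ only. Then $yuu'z$ or $yuxu'$ is an induced $P_4$. A family of nonempty proper subsets of $[k]$ that are pairwise nested or disjoint has at most $2k-2$ members. So $f(S)\le\sum_if(S_i)+2k-2\le2|S|-2$.

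*Case 3.* If $u$ has a nontrivial trace, then $S\cup\{u\}$ and its complement are connected, and $u$ lies in no induced $P_4$ of this graph. So $S\cup\{u\}$ is in case 4 with $H=S$. The trace is therefore $H_1$, and $f(S)\le1$.

*Case 4.* Write $S=H\cup S'$. By case 3, the trace of $u$ on $H$ is $\emptyset$, $H_1$ or $H$. There is an edge $xy$ with $x\in H_1$ and $y\in H_2$. If the trace on $H$ is empty, then $u$ has no neighbor $z\in S'$, since $uzxy$ would be an induced $P_4$. By complementation, if the trace is $H$, then $u$ is adjacent to all of $S'$. Thus $f(S)\le f(S')+2\le2|S|-2$. ∎

## 3. Graphs on four vertices

The six pairs on four vertices split into three perfect matchings. A graph on these vertices is a $P_4$ exactly when it has $0$, $1$ and $2$ edges in the three matchings, in some order.

**Lemma 3.1.** *Let $M$ be a graph on four vertices.*

*(a) Every path with three edges on these vertices has a subset $J$ of edges such that $M\triangle J$ is a $P_4$.*

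*(b) If $M$ is neither empty nor complete, then for some path one can take $|J|\le2$.*

*Proof.* (a) The path contains no pair of a first matching, one pair of a second, and both pairs of the third. We can therefore make the second count different from the first, and give the third the remaining value.

(b) Every triple in $\{0,1,2\}^3$, except $(0,0,0)$ and $(2,2,2)$, is within two unit steps of a permutation of $(0,1,2)$. Any two pairs lie in a common path. ∎

**Proposition 3.2.** *Include each pair $e$ on four vertices independently with probability $w_e$. The probability of obtaining a $P_4$ is at least $\sum_P\prod_{e\in P}w_e(1-w_e)$, where $P$ ranges over the twelve paths with three edges.*

*Proof.* Let $a_i,b_i$ be the two probabilities in matching $i$. Set
$$x_i=a_ib_i,\quad y_i=(1-a_i)(1-b_i),\quad r_i=1-x_i-y_i,\quad s_i=a_i(1-a_i)+b_i(1-b_i).$$
We must show that $L\ge R$, where
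$$L=\sum_{\{i,j,k\}=\{1,2,3\}}x_iy_jr_k,\qquad R=\sum_{i\ne k}x_iy_is_k .$$
Fix $\mu=(a_i+b_i)/2$ and let $\delta=(a_i-b_i)^2/4$. Then $x_i=\mu^2-\delta$ and $y_i=(1-\mu)^2-\delta$, while $r_i$ and $s_i$ are affine in $\delta$. So $L-R$ is concave in $\delta$, and is minimal at an endpoint of its range.

We may thus assume that each matching is *balanced* ($a_i=b_i$) or *degenerate* ($x_iy_i=0$). In the first case $s_i=r_i$, and in the second $s_i=r_i(1-r_i)$. For two balanced matchings,
$$x_iy_j+x_jy_i-x_iy_i-x_jy_j=(x_i-x_j)(y_j-y_i)\ge0.\tag{2}$$

If all three matchings are balanced, (2) gives $L\ge R$. If all are degenerate, then $R=0$. If matchings 2 and 3 are degenerate, then
$$L\ge x_1y_1\big(r_2(1-r_3)+r_3(1-r_2)\big)\ge x_1y_1(s_2+s_3)=R.$$

It remains to treat two balanced matchings $(a,a)$ and $(b,b)$, with the third degenerate. By complementation assume $x_3=0$. Put $c=r_3$, $\alpha=a(1-a)$, $\beta=b(1-b)$, $S=\alpha+\beta$ and $z=a+b-ab\ge S$. Using (2) and $a(1-b)+b(1-a)\ge S$, we get
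$$L\ge c(\alpha^2+\beta^2)+2(1-c)abS,\qquad R=2\alpha\beta S+c(1-c)(\alpha^2+\beta^2).$$
Since $\alpha^2+\beta^2\ge S^2/2$,
$$L-R\ge S\big(c^2S/2-2ab(c-z)\big).$$
This is nonnegative if $c\le z$. If $c>z$, then $c\ge S$ and
$$2ab(c-z)\le2abc(1-z)=2c\alpha\beta\le cS^2/2\le c^2S/2.\qquad∎$$

*Proof of Theorem 1.3.* Take $w_{ij}=W_{ij}$ in Proposition 3.2, integrate, and divide by $12$. Then apply (1) to $f=W(1-W)$. ∎

## 4. Approximation by a small family of graphs

In Sections 4 and 5 we assume that $m\ge n(\log n)^{400}$, that $p\to0$, and that $n$ is large. Set
$$d=np,\qquad\Lambda=\log(1/p),\qquad D=d\Lambda^{19}.$$
Then $2m\le nd^3$, $d\ge(\log n)^{133}$ and $\Lambda\le\log n$. Moreover $\Lambda\to\infty$, and $p\Lambda^k\to0$ for each fixed $k$. Implicit constants are absolute.

The *distance* between two vertices $x,y$ will mean $|\Gamma(x)\triangle\Gamma(y)|$.

**Lemma 4.1.** *Let $G\in\mathcal G_{n,m}$ and $d\le r\le n$. A set $U$ of vertices with mutual distances at least $r$ has size*
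$$k=O\big(n\Lambda/r+n(d\Lambda/r)^{3/2}\big).$$

*Proof.* Let $\theta=2\Lambda/r$ and $\psi=8n\theta/k$. We may assume $k\ge16n\theta$, so that $\theta\le\psi\le\frac12$. Put each vertex in $S$ with probability $\theta$, and each vertex of $U$ in $U'$ with probability $\psi$. These choices are exclusive for a given vertex and independent for different vertices.

The mean number of induced $P_4$'s in $S\cup U'$ with one or two vertices in $U'$ is at most $10m\psi^2\theta^2$. The mean number of pairs in $U'$ with the same trace on $S$ is at most
$$32(n\theta)^2\exp(-\theta(r-2))\le n\theta,$$
because $n\theta\le2\Lambda\exp(\Lambda)$ and $\theta(r-2)\ge3\Lambda/2$.

Delete from $U'$ one vertex of each such $P_4$ and of each such pair. By Lemma 2.3, at most $2|S|+1$ vertices remain. Taking expectations gives
$$8n\theta-10m\psi^2\theta^2-n\theta\le2n\theta+1\le3n\theta.$$
Hence $k^2\le160\,mn\theta^3\le80\,n^2(d\theta)^3$. ∎

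**Proposition 4.2.** *There is a family $\mathcal R$ of graphs on $[n]$, with $\log|\mathcal R|=O(nd/\Lambda)$, such that every $G\in\mathcal G_{n,m}$ has some $\rho\in\mathcal R$ for which $G\triangle\rho$ has maximum degree at most $D$.*

*Proof.* Let $Z_1$ be a maximal set with mutual distances at least $r=d\Lambda^8$. Lemma 4.1 gives $|Z_1|=O(n\Lambda^{-10})$. For each vertex $x$, choose $c(x)\in Z_1$ at distance less than $r$ from $x$. Let $Z_2$ be the set of vertices that belong to $\Gamma(x)\triangle\Gamma(c(x))$ for more than $r\Lambda^{10}$ values of $x$. Then $|Z_2|\le n\Lambda^{-10}$. Put $Z=Z_1\cup Z_2$.

Let $\rho$ agree with $G$ on the pairs meeting $Z$. For $x<y$ outside $Z$, put $xy$ in $\rho$ when $y\in\Gamma(c(x))$. The degrees of $G\triangle\rho$ are at most $r+r\Lambda^{10}\le D$.

The graph $\rho$ is determined by $Z$, by $c$, and by the neighborhoods of the vertices of $Z$. To count these data, order $Z$ so that each $z_i$, $i\ge2$, is a vertex of $Z$ farthest from its predecessors. Let $\delta_i$ be its distance to the nearest one. The $\delta_i$ are nonincreasing, so $z_1,\dots,z_i$ have mutual distances at least $\delta_i$. By Lemma 4.1,
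$$\sum_i\delta_i\le|Z|d\Lambda^7+\sum_{d\Lambda^7<s\le n}O\big(n\Lambda/s+n(d\Lambda/s)^{3/2}\big)=O(nd\Lambda^{-2}).$$

There are $n^{O(n)}$ choices for the ordered set $Z$, the nearest predecessors, $c$ and $\Gamma(z_1)$. The other neighborhoods are specified by their differences with that of the nearest predecessor. These differences form a subset of $[n]^2$ of size $O(nd\Lambda^{-2})$, for which there are $\exp(O(nd/\Lambda))$ choices. Finally $n\log n=O(nd/\Lambda)$. ∎

## 5. Counting induced $P_4$'s after conditioning

### 5.1. Revealing random vertices

Write $X=\mathbf G^{(n)}$, and let $\rho=\rho(X)$ be given by Proposition 4.2. Put $K=\lceil\Lambda^{120}\rceil$ and $t=\Lambda^{-141}$. Let $S_1,\dots,S_K$ be independent random sets, independent of $X$, each containing every vertex independently with probability $t$. Let $\mathcal F_j$ be generated by $\rho$, by $S_1,\dots,S_j$, and by the $X_e$ for the pairs $e$ meeting $S_1\cup\dots\cup S_j$.

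The quantity $\sum_e\mathrm{Ent}(X_e\mid\mathcal F_j)$ is nonincreasing in $j$. At $j=0$ it is at most $Nh(D/(n-1))\le nD\Lambda$, by concavity of $h$. Fix $j<K$ such that it decreases by at most $nD\Lambda/K$ between $j$ and $j+1$. Write $\mathcal F=\mathcal F_j$ and $\mathcal F^+=\mathcal F_{j+1}$, and set
$$M=\{e:\mathbb E[X_e\mid\mathcal F]>\tfrac12\},\qquad\Psi=X\triangle M,$$
$$v_e=\mathbb E[\Psi_e\mid\mathcal F]\le\tfrac12,\qquad v_e^+=\mathbb E[\Psi_e\mid\mathcal F^+].$$

**Lemma 5.1.** *(a) $\mathrm{Ent}(X\mid\mathcal F)\ge\log|\mathcal G_{n,m}|-O(nd/\Lambda)$.*

*(b) For every $x$ we have $\sum_yv_{xy}\le D$, and $\Psi$ has maximum degree at most $3D$.*

*(c) $\sum_e\mathbb E|v_e^+-v_e|=O(nD\Lambda^{-59})$.*

*Proof.* (a) Given $\rho$, a vertex has at most $(3n/D)^D\le\exp(D\Lambda)$ possible neighborhoods. The entropy revealed is thus at most $\log|\mathcal R|+Ktn\cdot D\Lambda=O(nd/\Lambda)$.

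(b) Let $\varphi_e=\mathbb P(X_e\ne\rho_e\mid\mathcal F)$. Then $v_e\le\varphi_e$ and $\sum_y\varphi_{xy}\le D$. Every $e\in M\triangle\rho$ has $\varphi_e\ge\frac12$, so $M\triangle\rho$ has maximum degree at most $2D$.

(c) The decrease between $j$ and $j+1$ equals $\sum_e\mathbb E\,\mathrm{KL}(v_e^+\|v_e)$. Therefore
$$\sum_e\mathbb E\big(\sqrt{v_e^+}-\sqrt{v_e}\big)^2\le nD\Lambda/K,\qquad\sum_e\mathbb E\big(\sqrt{v_e^+}+\sqrt{v_e}\big)^2\le2nD,$$
where the second bound comes from (b). Conclude by Cauchy–Schwarz. ∎

### 5.2. A counting lemma

From now on, a *path* is a sequence $\pi=(x_1,x_2,x_3,x_4)$ of distinct vertices. Let $E(\pi)$ be the set of its three edges and $Q(\pi)$ the set of all six pairs. The pairs of $Q(\pi)\setminus E(\pi)$ are its *chords*. For $J\subset E(\pi)$, set
$$I(\pi,J)=\mathbf 1\{\Psi\cap Q(\pi)=J\},\qquad\bar I(\pi,J)=v^J(1-v)^{Q(\pi)\setminus J}.$$

**Lemma 5.2.** *Let $\gamma_e\in[v_e,1]$, $J(\pi)\subset E(\pi)$ and $\omega(\pi)$ be $\mathcal F$-measurable. Assume that $\sum_y\gamma_{xy}\le2D$ for all $x$, and that $0\le\omega(\pi)\le128\,\gamma^{E(\pi)\setminus J(\pi)}$. Then*
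$$\mathbb E\sum_\pi\omega(\pi)\big(I(\pi,J(\pi))-\bar I(\pi,J(\pi))\big)=O(nd^3\Lambda^{-2}).$$

*Proof.* Both $I$ and $\bar I$ are products of six factors. Replacing these one at a time, we obtain six terms of the form $\mathbb E\sum_\pi(\Psi_e-v_e)T(\pi)$. Here $e=e(\pi)$ is the pair in a fixed position of $\pi$, and $T(\pi)$ is $\pm\omega(\pi)$ times five factors.

Let $y,z$ be the two vertices of $\pi$ outside $e$. Then $T(\pi)$ is determined by $\mathcal F$ and the neighborhoods of $y$ and $z$, and
$$|T(\pi)|\le128\prod_{g\in E(\pi)\setminus\{e\}}(\Psi_g+\gamma_g).\tag{3}$$
For a pair $e$, let $T_e$ be the sum of $T(\pi)$ over the paths with $e(\pi)=e$ and $y,z\in S_{j+1}$. It is $\mathcal F^+$-measurable. Since $S_{j+1}$ is independent of $(X,\mathcal F)$, our term equals
$$t^{-2}\sum_e\mathbb E[(\Psi_e-v_e)T_e]=t^{-2}\sum_e\mathbb E[(v_e^+-v_e)T_e].$$

We have $tD\ge(\log n)^{11}$. By Chernoff's bound, with probability $1-O(n^{-10})$, every vertex $x$ satisfies
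$$\sum_{y\in S_{j+1}}(\Psi_{xy}+\gamma_{xy})\le10tD.$$
Two edges of $E(\pi)\setminus\{e\}$ attach $y$ and $z$ successively to $e$. On this event, (3) therefore gives $|T_e|=O(t^2D^2)$. In all cases $|T_e|=O(n^2)$. By Lemma 5.1(c), the term is $O(nD^3\Lambda^{-59})=O(nd^3\Lambda^{-2})$. ∎

### 5.3. The main inequality

Put $\varepsilon=\Lambda^{-62}$ and $\kappa=10^{-4}$. Define
$$u_e=\begin{cases}v_e&\text{if }v_e\le\varepsilon,\\ \kappa v_e&\text{otherwise,}\end{cases}\qquad\qquad U=\sum_eu_e .$$
Note that $u_e\le\min(v_e,\kappa)$.

For each path $\pi$, choose a smallest $J(\pi)\subset E(\pi)$ such that $M\triangle J(\pi)$ induces a $P_4$ on the vertices of $\pi$. It exists by Lemma 3.1(a). Call $\pi$ *short* if $J(\pi)\ne E(\pi)$.

Let $(X^*,M^*)$ be $(X,M)$ if $|M|\le N/2$, and the pair of their complements otherwise. Then $X^*=M^*\triangle\Psi$. For $M'\subset M^*$, call $\pi$ *$M'$-centered* if $x_2x_3\in M'$ and $M^*\cap Q(\pi)=\{x_2x_3\}$. Let $A(M')$ be the sum of $v_{x_1x_2}v_{x_3x_4}$ over these paths.

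**Proposition 5.3.** *For every $\mathcal F$-measurable $M'\subset M^*$ of maximum degree at most $d$,*
$$\mathbb E\Big[\frac{(2U)^3}{n^2}+\sum_{\pi\text{ short}}u^{E(\pi)}+\frac{A(M')}{32}\Big]\le nd^3\big(1+O(\Lambda^{-2})\big).$$

*Proof.* We discard a path if its three edges have $v_e\le\varepsilon$ and some chord $g$ has $v_g>\Lambda^{-2}$. For such a path, remove an edge of the cycle closed by $g$ and insert $g$. This gives a spanning tree $P$ of the four vertices with $u^{E(\pi)}\le\varepsilon\Lambda^2v^P$. By Lemma 5.1(b), the sum of $u^{E(\pi)}$ over discarded paths is at most $3\varepsilon\Lambda^2nD^3=O(nd^3\Lambda^{-2})$.

We now define two families of weights. The first uses the sets $J(\pi)$ and
$$\omega(\pi)=\sigma(\pi)\,u^{E(\pi)}/\bar I(\pi,J(\pi)),$$
where $\sigma(\pi)=2$ for short paths and $\sigma(\pi)=1$ otherwise. We set $\omega(\pi)=0$ if $\pi$ is discarded or $u^{E(\pi)}=0$. Since $v\le\frac12$, we have $\omega(\pi)\le128\,u^{E(\pi)\setminus J(\pi)}$.

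The second uses $J'(\pi)=\{x_1x_2,x_3x_4\}$, with $\omega'(\pi)=\frac12$ on $M'$-centered paths and $0$ elsewhere. Both families satisfy the hypotheses of Lemma 5.2 with $\gamma_e=\max(v_e,M'_e)$.

Fix four vertices, and consider the sum of $\omega I(\pi,J)+\omega'I(\pi,J')$ over the $24$ paths on them. It vanishes unless they induce a $P_4$ in $X$. Otherwise there are two cases.

- If $\Psi$ has three edges on these vertices, only the two orientations of one path can contribute, through the first family. Each weight is at most $(1-\Lambda^{-2})^{-3}$ if all edges of the path have $v_e\le\varepsilon$, and at most $8\kappa$ otherwise.
- If not, the first family contributes only through short paths, hence at most $24\cdot128\kappa<1$. The second contributes at most $1$.

The total over all paths is thus at most $2m(1+O(\Lambda^{-2}))$, and $2m\le nd^3$. Since $\bar I(\pi,J'(\pi))\ge v_{x_1x_2}v_{x_3x_4}/16$, Lemma 5.2 gives
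$$\mathbb E\Big[\sum_\pi\sigma(\pi)u^{E(\pi)}+\frac{A(M')}{32}\Big]\le nd^3\big(1+O(\Lambda^{-2})\big).$$
Finally, (1) gives $\sum_\pi u^{E(\pi)}\ge(2U)^3/n^2-3nD^2$, where the last term accounts for walks with a repeated vertex. It is $O(nd^3\Lambda^{-2})$. ∎

## 6. Enumeration of decomposition trees

**Lemma 6.1.** *In a uniform element of $\mathcal T_{a,b}$, the depth of a uniform leaf tends to infinity in probability as $a\to\infty$, uniformly in $b$.*

*Proof.* A linear node with $k\ge3$ children can be replaced, in $k!/2$ ways, by a binary caterpillar with alternating signs and the same top sign. In each subtree attached to a node of the opposite sign, we exchange all signs. The original tree is recovered from the top node and the spine of the caterpillar, for which there are at most $a2^k$ choices.

A node with $k$ children therefore exists with probability at most $a2^{k+1}/k!$. So with high probability every node has at most $\log a$ children, and then only $o(a)$ leaves have bounded depth. ∎

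The tree *induced* by a set of leaves consists of these leaves and their first common ancestors, with their signs. There are $c_\ell=2^{\ell-1}(2\ell-3)!!$ signed binary trees with leaves $1,\dots,\ell$.

**Proposition 6.2.** *Let $\tau$ be one of these trees, with $\ell\ge2$. In a uniform element of $\mathcal T_{a,b}$, the leaves $1,\dots,\ell$ induce $\tau$ with probability tending to $1/c_\ell$ as $a\to\infty$, uniformly in $b$.*

*Proof.* Let $T(z,y)$ be the exponential generating series of the trees, with $z$ marking leaves and $y$ marking unary nodes. Let $A$ be the series of those whose root is not $\oplus$, or equivalently not $\ominus$. Then
$$T=e^A-1,\qquad A=z+yT+(e^A-1-A).$$
Put $\xi=\partial_zA$ and $\eta=(e^A-1)+ye^A$. Differentiating gives $\xi=1/(1-\eta)$, $\partial_zT=e^A\xi$ and $\partial_z\xi=2\xi^3-\xi^2$. By induction, $\partial_z^\ell T$ is $e^A$ times a polynomial in $\xi$ with no constant term and leading term $c_\ell\xi^{2\ell-1}$. This series counts trees with $\ell$ distinguished leaves.

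To count those inducing $\tau$, we follow the decomposition of [13]. A *context* is a tree with one distinguished unlabeled leaf, its *blossom*. It is *$s$-replaceable* if the blossom has no parent of sign $s$. Every context arises uniquely from an $s$-replaceable one, by adding above the blossom either nothing or a node of sign $s$ with further children. These options have series $e^A$, so $s$-replaceable contexts have series $\xi$.

An edge of $\tau$ from a node of sign $s$ to a child of sign $s'$ corresponds to an $s'$-replaceable context whose root does not have sign $s$. It must be nontrivial if $s=s'$. Call its series $C_=$ or $C_{\ne}$, according as $s=s'$ or not. Splitting $s'$-replaceable contexts according to whether their root has sign $s$ gives $\xi=e^AC_{\ne}$ and $\xi=1+e^AC_=$.

Moreover, the part above the root of $\tau$ contributes $\xi$, each leaf of $\tau$ contributes $\xi$, and the additional children of each internal node contribute $e^A$. If $i$ of the $\ell-2$ internal edges of $\tau$ join equal signs, the trees inducing $\tau$ thus have series
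$$\xi^{\ell+1}e^{(\ell-1)A}C_=^iC_{\ne}^{\ell-2-i}=e^A\xi^{2\ell-1-i}(\xi-1)^i .$$

Write $\langle F\rangle=[z^{a-\ell}y^b]F$. It remains to show that $\langle e^A\xi^j\rangle=o(\langle e^A\xi^{j+1}\rangle)$ for each $j\ge1$. With $\mu_k=\langle e^A\eta^k\rangle\ge0$, we have
$$\langle e^A\xi^j\rangle=\sum_k\binom{k+j-1}{k}\mu_k.$$
In $\partial_zT=\sum_ke^A\eta^k$, each factor $\eta$ describes one or two steps down towards the distinguished leaf: a linear node, or a unary node possibly followed by a $\oplus$ node. So $\mu_k$ counts trees in which that leaf has depth at most $2k+1$.

By Lemma 6.1, $\sum_{k\le k_0}\mu_k=o(\sum_k\mu_k)$ for each fixed $k_0$. For $k>k_0$, the ratio of the binomial coefficients for $j$ and $j+1$ is $j/(k+j)\le j/k_0$. Letting $k_0\to\infty$ concludes the proof. ∎

## 7. Proof of the main theorems

### 7.1. Background on graphons and couplings

Graphons are symmetric measurable functions $[0,1]^2\to[0,1]$, identified when their cut distance is zero. They form a compact space on which $t_{\rm ind}$ is continuous. The graphon $W_G$ of a graph on $[n]$ satisfies $t_{\rm ind}(W_G)=2P_4(G)/n^4+O(1/n)$. We use two published results.

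- Random graphs converge to $\mathbf W^{1/2}$ if, for each $\ell$, the subgraph induced by $\ell$ uniform vertices converges in law to the cograph of a uniform signed binary tree with $\ell$ labeled leaves [7, 3]. In this cograph, two leaves are adjacent when their first common ancestor is $\oplus$.
- For fixed $q\in(0,1)$, the graphon of $\mathbb G(n,q)$ satisfies a large deviation principle with speed $N$ and lower semicontinuous rate $I_q(W)=\int\mathrm{KL}(W\|q)$ [5].

Set $\lambda=h'(p)=\log\frac{1-p}p$. The next lemma is a version of Marton's coupling [15].

**Lemma 7.1.** *Let $\Psi$ be a random graph on $[n]$, and put*
$$\mathcal K=Nh(p)-\mathrm{Ent}(\Psi)+\lambda(\mathbb E|\Psi|-Np).$$
*There is a coupling such that $\mathbb E|\Psi\triangle\mathbb G(n,p)|\le\mathcal K+2\sqrt{Np\mathcal K}$.*

*Proof.* Reveal the pairs in order, and let $a_e$ be the conditional probability that $e\in\Psi$. The chain rule gives $\mathcal K=\sum_e\mathbb E\,\mathrm{KL}(a_e\|p)$. Generate both graphs with one common uniform variable per pair. The mean number of differences is then $\sum_e\mathbb E|a_e-p|$. Now use
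$$|a-p|\le(\sqrt a-\sqrt p)^2+2\sqrt p\,|\sqrt a-\sqrt p|$$
and Cauchy–Schwarz. ∎

### 7.2. The Brownian regime

Assume $m=o(n)$. At most $4m$ vertices lie in an induced $P_4$. The others are leaves of the decomposition tree, so its number of leaves tends to infinity. With high probability, $\ell$ uniform vertices are among these leaves. By Lemma 2.2 and Proposition 6.2, they induce an asymptotically uniform signed binary tree. This proves Theorem 1.2(i).

For the remaining statements, passing to subsequences lets us assume that $p\to p_\infty$.

### 7.3. The dense regime

**Lemma 7.2.** *Let $0<p\le q\le\frac12$ be fixed. If $t_{\rm ind}(W)\le p^3(1-p)^3$, then $I_q(W)\ge\mathrm{KL}(p\|q)$. Equality holds only if $W=p$, or if $q=\frac12$ and $W=1-p$.*

*Proof.* Define $f$ by $f(x(1-x))=\mathrm{KL}(x\|q)$ for $x\in[0,\frac12]$. With $y=1-2x$, its derivative at $x(1-x)$ is
$$-\frac{2\operatorname{artanh}y}{y}+\frac1y\log\frac{1-q}q .$$
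This is strictly increasing in $x$. So $f$ is strictly convex, and it is strictly decreasing on $[0,q(1-q)]$.

We have $\mathrm{KL}(W\|q)\ge f(W(1-W))$, strictly where $W>\frac12$ if $q<\frac12$. Jensen's inequality and Theorem 1.3 give the bound. Equality forces $W\in\{p,1-p\}$ almost everywhere, and $W=p$ if $q<\frac12$.

Suppose that $W\in\{p,1-p\}$ with $p<\frac12$. Given four points, let $M$ be the graph of pairs where $W=1-p$. Then $t_{\rm ind}(W)$ is the average, over the points and the twelve paths $P$, of $p^k(1-p)^{6-k}$ with $k=|M\triangle P|$. The average of $k$ over $P$ is $3$. By strict convexity, our hypothesis forces $k=3$ for all $P$, almost everywhere. By Lemma 3.1(b), $M$ is then empty or complete, so $W$ is constant. ∎

We apply the large deviation principle. For the lower bound, use neighborhoods of constants slightly smaller than $p$. For the upper bound, use the closed sets $\{t_{\rm ind}\le p^3(1-p)^3+\delta\}$ and let $\delta\to0$, by compactness. Together with Lemma 7.2, this proves Corollary 1.4.

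For $q=\frac12$ and $p\to p_\infty>0$, the same argument gives Theorem 1.1(a). It also shows that $\mathbf G^{(n)}$ lies, with high probability, in any given neighborhood of $\{p_\infty,1-p_\infty\}$. If $p_\infty=\frac12$, the upper bound needs no constraint, since $\frac12$ is the only zero of $I_{1/2}$. As $\mathcal G_{n,m}$ is closed under complementation, Theorem 1.2(ii) follows.

Finally, let $\Psi$ be the sparser of $\mathbf G^{(n)}$ and its complement. Then $\mathrm{Ent}(\Psi)=Nh(p)+o(n^2)$ and $\mathbb E|\Psi|=Np+o(n^2)$. Lemma 7.1 gives Theorem 1.1(b) with $Y=\emptyset$.

### 7.4. The sparse regime

Assume $p\to0$, and use the notation of Sections 4 and 5.

**Step 1: lower bound.** Let $p'=p(1-\Lambda^{-2})$. Then $\mathbb E\,P_4(\mathbb G(n,p'))\le m(1-\Lambda^{-2})$. By Markov's inequality, this graph belongs to $\mathcal G_{n,m}$ with probability at least $\Lambda^{-2}$. By Chebyshev's inequality, it has fewer than $Np(1-2\Lambda^{-2})$ edges with probability $o(\Lambda^{-2})$. Each graph with at least that many edges has probability at most $\exp(-Nh(p)+O(nd/\Lambda))$. Hence
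$$\log|\mathcal G_{n,m}|\ge Nh(p)-O(nd/\Lambda).\tag{4}$$

**Step 2: upper bound.** Proposition 5.3 with $M'=\emptyset$ and Jensen's inequality give
$$\mathbb EU\le Np+O(nd\Lambda^{-2}).\tag{5}$$
We claim that every pair satisfies
$$h(v_e)\le h(p)+\lambda(u_e-p)-\frac p8\mathbf 1\{u_e<p/2\}-\frac{\kappa\lambda}2v_e\mathbf 1\{v_e>\varepsilon\}.\tag{6}$$
If $v_e\le\varepsilon$, this follows from the identity $h(v)=h(p)+\lambda(v-p)-\mathrm{KL}(v\|p)$, since $\mathrm{KL}(v\|p)\ge p/8$ for $v\le p/2$. If $v_e>\varepsilon$, then $u_e=\kappa v_e>p$ and $h(v_e)\le v_e\log(3/\varepsilon)\le\kappa\lambda v_e/2$, while $h(p)\ge\lambda p$.

Let $B=\{e:u_e<p/2\}$ and $V=\sum_ev_e\mathbf 1\{v_e>\varepsilon\}$. We have $\mathrm{Ent}(X\mid\mathcal F)\le\mathbb E\sum_eh(v_e)$. So Lemma 5.1(a) and (6) give
$$\log|\mathcal G_{n,m}|\le Nh(p)+\lambda(\mathbb EU-Np)-\frac p8\mathbb E|B|-\frac{\kappa\lambda}2\mathbb EV+O(nd/\Lambda).$$
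Since $\lambda\sim\Lambda$, this inequality, (4) and (5) prove Theorem 1.1(a). They also give
$$\mathbb EU=Np+O(nd\Lambda^{-2}),\qquad\mathbb E|B|=O(n^2/\Lambda),\qquad\mathbb EV=O(nd\Lambda^{-2}).\tag{7}$$
The first term in Proposition 5.3 is therefore at least $nd^3(1-O(\Lambda^{-2}))$ in expectation. For every admissible $M'$, we deduce
$$\mathbb E\sum_{\pi\text{ short}}u^{E(\pi)}+\mathbb EA(M')=O(nd^3\Lambda^{-2}).\tag{8}$$

**Step 3: the graphon limit.** A path with no edge in $B$ has $u^{E(\pi)}\ge p^3/8$. By (7) and (8), the mean number of short paths is $O(n^4/\Lambda)$. By Lemma 3.1(b), every set of four vertices on which $M^*$ is neither empty nor complete carries a short path.

Let $\delta=|M^*|/N\le\frac12$. Among two random disjoint pairs, exactly one is in $M^*$ with probability $2\delta(1-\delta)+O(1/n)$. Hence $\mathbb E\delta=O(1/\Lambda)$. Since $|\Psi|\le3nD=o(n^2)$, we get $\mathbb E|X^*|=o(n^2)$. By symmetry under complementation, this proves Theorem 1.2(ii) for $p_\infty=0$.

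**Step 4: the coupling.** Let $Y_0$ be the set of vertices of degree more than $n/20$ in $M^*$ or in $B$. Then $\mathbb E|Y_0|=O(n/\Lambda)$. If $|Y_0|>n/2$, set $Y=[n]$ and $M'=\emptyset$. Otherwise, let $M'$ be a maximal subgraph of $M^*$ that avoids $Y_0$ and has maximum degree at most $d$. Let $Y$ consist of $Y_0$ and the vertices of degree $\lfloor d\rfloor$ in $M'$. By maximality, every edge of $M^*$ outside $Y$ belongs to $M'$.

Each edge $x_2x_3$ of $M'$ lies in at least $n^2/8$ paths that are $M'$-centered and satisfy $x_1x_2,x_3x_4\notin B$. Indeed, there are at least $n/4$ suitable choices of $x_1\notin Y_0$, and then at least $n/2$ choices of $x_4$. So $A(M')\ge d^2|M'|/32$. By (8),
$$\mathbb E|M'|=O(nd\Lambda^{-2}),\qquad\text{and hence}\qquad\mathbb E|Y|=O(n/\Lambda).$$
Outside $Y$, the graphs $X^*$ and $\Psi$ differ on at most $|M'|$ pairs.

It remains to compare $\Psi$ with $\mathbb G(n,p)$. By Lemma 5.1(a), (4) and (7),
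$$\mathrm{Ent}(\Psi)\ge\mathrm{Ent}(X\mid\mathcal F)\ge Nh(p)-O(nd/\Lambda),\qquad\mathbb E|\Psi|\le\mathbb E[U+V]\le Np+O(nd\Lambda^{-2}).$$
Thus $\mathcal K=O(nd/\Lambda)$ in Lemma 7.1, which couples $\Psi$ and $\mathbb G(n,p)$ with $o(n^2p)$ differences in expectation. This proves Theorem 1.1(b). ∎

## References

[1] N. Alon, J. Fox. Easily testable graph properties. *Combin. Probab. Comput.* 24 (2015).

[2] L. Babel, S. Olariu. On the p-connectedness of graphs – a survey. *Discrete Appl. Math.* 95 (1999).

[3] F. Bassino, M. Bouvel, V. Féray, L. Gerin, M. Maazoun, A. Pierrot. Random cographs: Brownian graphon limit and asymptotic degree distribution. *Random Structures Algorithms* 60 (2022).

[4] G. R. Blakley, P. Roy. A Hölder type inequality for symmetric matrices with nonnegative entries. *Proc. Amer. Math. Soc.* 16 (1965).

[5] S. Chatterjee, S. R. S. Varadhan. The large deviation principle for the Erdős–Rényi random graph. *European J. Combin.* 32 (2011).

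[6] B. Chin. A first order phase transition for lower tails in sparse random graphs. arXiv:2610.27457.

[7] P. Diaconis, S. Janson. Graph limits and exchangeable random graphs. *Rend. Mat. Appl.* 28 (2008).

[8] B. Jamison, S. Olariu. p-components and the homogeneous decomposition of graphs. *SIAM J. Discrete Math.* 8 (1995).

[9] D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* 69 (1995).

[10] H. Hatami, S. Janson, B. Szegedy. Graph properties, graph limits and entropy. arXiv:1312.5626.

[11] D. Huang, S. Li. The lower tail of triangle counts in sparse random graphs. arXiv:2610.32879.

[12] G. Kozma, W. Samotij. Lower tails via relative entropy. arXiv:2104.04850.

[13] T. Lenoir. Graph classes with few $P_4$'s: Universality and Brownian graphon limits. arXiv:2301.13607.

[14] T. Lenoir. Subgraph densities and scaling limits of random graphs with a prescribed modular decomposition. arXiv:2310.01318.

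[15] K. Marton. A simple proof of the blowing-up lemma. *IEEE Trans. Inform. Theory* 32 (1986).

[16] A. Montanari. Estimating random variables from random sparse observations. *European Trans. Telecommun.* 19 (2008).

[17] P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. *Proc. SODA* (2012).

[18] B. Stufler. Graphon convergence of random cographs. *Random Structures Algorithms* 59 (2021).

[19] L. Lovász. *Large Networks and Graph Limits.* Amer. Math. Soc. (2012).

[20] S. van der Poel. Excluding an induced star in dense random graphs. arXiv:2606.22661.

[21] Y. Zhao. On the lower tail variational problem for random graphs. arXiv:1502.00867.
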